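\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\les}{\lesssim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nm}[1]{\Vert #1\Vert}

\title[Asymptotics for the Boussinesq equations]{A short proof of the asymptotic
properties of the Boussinesq equations with no-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the viscous Boussinesq system without thermal diffusion in a bounded
planar domain with a no-slip boundary. Kukavica, Massatt, and Ziane proved that
$Au$ stays bounded in $L^2$, that $\nabla u$ and $Au-\PP(\rho e_2)$ tend to zero in
$L^2$, and that $\nm{\rho}_{H^1}$ grows more slowly than any exponential. We derive
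this theorem from two monotone quantities and the stationary Stokes estimate. The
proof gives the stronger bound $\nm{\rho}_{H^1}\leq C\exp(Ct^\alpha)$ for every
$\alpha>3/4$, which answers a question from their paper. Their higher order and
interior estimates also follow, in a stronger form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec01}

This paper concerns the large time behavior of the system
\begin{equation}\label{bouss}
\begin{split}
 &u_t-\Delta u+u\cdot\nabla u+\nabla p=\rho e_2,\\
 &\rho_t+u\cdot\nabla\rho=0,\\
 &\nabla\cdot u=0
\end{split}
\end{equation}
in a smooth, bounded, connected domain $\Omega\subseteq\mathbb{R}^2$, with
\begin{equation}\label{bc}
 u|_{\partial\Omega}=0,\qquad (u,\rho)(0)=(u_0,\rho_0).
\end{equation}
It describes a viscous fluid with velocity $u$ and pressure $p$, driven by the
buoyancy of a scalar $\rho$, which we call the density. The density is transported
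but does not diffuse, so the force in the momentum equation need not decay.

Global regularity in the absence of boundaries goes back to Chae~\cite{C} and to Hou
and Li~\cite{HL}. The no-slip problem was solved by Lai, Pan, and Zhao~\cite{LPZ} for
$H^3$ data and by Hu, Kukavica, and Ziane~\cite{HKZ} for $H^2\times H^1$ data. For
large times, Ju~\cite{J} bounded the velocity uniformly in $H^2$ and the density by
$Ce^{Ct^2}$ in $H^1$, and Kukavica and Wang~\cite{KW} reduced the second bound to
$Ce^{Ct}$. Doering, Wu, Zhao, and Zheng~\cite{DWZZ} proved the decay of the velocity
in $H^1$ under a free-slip condition. Kukavica, Massatt, and Ziane~\cite{KMZ} then
established the decay for \eqref{bouss}--\eqref{bc}, together with the bound
$C_\epsilon e^{\epsilon t}$ for the density, and asked whether $e^{Ct^\alpha}$ with
$\alpha<1$ is attainable. Their theorem was revisited in \cite{AKZ} and extended to
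other classes of data in \cite{AJ}. In \cite{KW,KMZ,AKZ,AJ}, the Lipschitz norm of
the velocity is controlled through maximal regularity for the time-dependent Stokes
system.

Our first theorem, Theorem~\ref{T01}, contains the main result
\cite[Theorem~2.1]{KMZ}, and its proof is the purpose of this paper. The argument in
\cite{KMZ} shows in turn that $u$, $\nabla u$, and $u_t$ decay in $L^2$, with a
separate lemma on differential inequalities for each. It then applies maximal
regularity twice: near $t=0$, using a fractional power of the Stokes operator in
$L^3$, and on late unit intervals, using cut-offs in time. We use instead that
\[
 E=\tfrac12\nm{u}_{L^2}^2+\tfrac12\nm{\rho-x_2}_{L^2}^2
 \qquad\text{and}\qquad
 F=e^{KE}\bigl(1+\nm{u_t}_{L^2}^2\bigr)
\]
are nonincreasing for a suitable constant $K$, and that their dissipation places
$\nabla u$ and $\nabla u_t$ in $L^2(\Omega\times(0,\infty))$. Everything else is read
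off from the \emph{stationary} Stokes problem at a fixed time. No enstrophy estimate,
uniform Gronwall lemma, or maximal regularity is needed, and small and large times
are treated together. H\"older's inequality in time then gives the bound
$C\exp(Ct^\alpha)$ for all $\alpha>3/4$.

The individual ingredients are known. The energy $E$ comes from \cite{DWZZ}. The
equation for $u_t$ is tested with $u_t$, with the derivative moved off the density,
in \cite{J,KMZ}. The closest work to ours is by Bleitner, Carlson, and
Nobili~\cite{BCN}, who obtain $u_t\in L^2((0,\infty);H^1)$ under Navier-slip
conditions from an inequality of the form \eqref{key} below; see also \cite{B}, and
see \cite{JZ} for a similar bound for small no-slip solutions of the inhomogeneous
Navier-Stokes equations. Treating $u_t$ as a force in the stationary Stokes problem
is a standard device, used for this system on finite time intervals in \cite{LPZ}.
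Our contribution is to observe that, combined on the whole half-line, these
ingredients prove the entire theorem with a better rate.

The other two main theorems of \cite{KMZ} follow quickly. In Theorem~\ref{T02}, we
obtain the rate $\exp(Ct^\alpha)$ for the $H^3\times H^2$ norm. In Theorem~\ref{T03},
we replace the polynomial interior bound for $D^2u$ by one that is uniform in time
and valid up to the boundary. Neither is used in the proof of Theorem~\ref{T01}.

\section{Main theorems}\label{sec02}

We use the standard notation of \cite{T}. Thus $H$ consists of the divergence-free
fields in $L^2(\Omega)$ with zero normal trace, $V=H\cap H_0^1(\Omega)$, and $V'$ is
the dual of $V$. The Leray projector is $\PP$, the Stokes operator is $A=-\PP\Delta$
with $D(A)=H^2(\Omega)\cap V$, and $B(u,w)=\PP(u\cdot\nabla w)$. The momentum equation
becomes
\begin{equation}\label{proj}
 u_t+Au+B(u,u)=\PP(\rho e_2).
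\end{equation}
For $(u_0,\rho_0)\in D(A)\times H^1(\Omega)$, the problem \eqref{bouss}--\eqref{bc}
has a unique solution with
\begin{equation}\label{class}
 u\in C([0,\infty);H)\cap L^2_{\loc}([0,\infty);D(A)),
 \qquad \rho\in L^\infty_{\loc}([0,\infty);H^1(\Omega));
\end{equation}
see \cite{HKZ,J}. As in \cite{KMZ}, the theorems are statements about this solution.
We assume nothing about it beyond \eqref{class}.

\begin{thm}\label{T01}
Let $(u_0,\rho_0)\in D(A)\times H^1(\Omega)$. Then
\begin{equation}\label{R1}
 \nm{Au(t)}_{L^2}\leq C,\qquad t\geq0,
\end{equation}
and
\begin{equation}\label{R2}
 \nm{\nabla u(t)}_{L^2}\to0,\qquad
 \nm{Au(t)-\PP(\rho(t)e_2)}_{L^2}\to0\qquad\text{as }t\to\infty.
\end{equation}
For every $\alpha\in(3/4,1)$,
\begin{equation}\label{R3}
 \nm{\rho(t)}_{H^1}\leq C_\alpha\exp(C_\alpha t^\alpha),\qquad t\geq0.
\end{equation}
In particular, $\nm{\rho(t)}_{H^1}\leq C_\epsilon e^{\epsilon t}$ for every
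$\epsilon>0$. Apart from the indicated parameters, the constants depend only on
$\Omega$ and on an upper bound for $\nm{Au_0}_{L^2}+\nm{\rho_0}_{H^1}$.
\end{thm}

For smoother data, we impose the compatibility condition of \cite{KMZ}, which says
that $u_t(0)$ vanishes on the boundary. We write it as
\begin{equation}\label{compat}
 \PP(\Delta u_0-u_0\cdot\nabla u_0+\rho_0e_2)\in V.
\end{equation}

\begin{thm}\label{T02}
Let $(u_0,\rho_0)\in(H^3(\Omega)\cap V)\times H^2(\Omega)$ satisfy \eqref{compat}.
For every $\alpha\in(3/4,1)$,
\[
 \nm{u(t)}_{H^3}+\nm{\rho(t)}_{H^2}\leq C_\alpha\exp(C_\alpha t^\alpha),
 \qquad t\geq0,
\]
where $C_\alpha$ depends on $\alpha$, $\Omega$, and
$\nm{u_0}_{H^3}+\nm{\rho_0}_{H^2}$.
\end{thm}

\begin{thm}\label{T03}
Let $(u_0,\rho_0)\in D(A)\times H^1(\Omega)$ and $q\in[2,\infty)$. Then
\[
 \nm{u(t)}_{W^{2,q}(\Omega)}\leq C_q\bigl(1+t^{1/q-1/2}\bigr),\qquad t>0,
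\]
where $C_q$ depends on $q$, $\Omega$, and $\nm{Au_0}_{L^2}+\nm{\rho_0}_{H^1}$.
\end{thm}

Thus $\nm{D^2u(t)}_{L^q(\Omega)}$ is bounded for $t\geq t_0>0$. This implies both the
pointwise and the space-time estimate in \cite[Theorem~2.3]{KMZ}.

\section{Proofs for the global bounds}\label{sec03}

We write $a\les b$ for $a\leq Cb$, with $C$ as in the theorem being proved and
possibly depending on a Lebesgue exponent $q$. Besides the Poincar\'e and Sobolev
inequalities, we need three classical linear facts.

\smallskip
\noindent\emph{Interpolation.} For $2<q<\infty$, the Gagliardo-Nirenberg inequalities
give
\begin{equation}\label{GN}
 \nm{f}_{L^4}^2\les\nm{f}_{L^2}\nm{f}_{H^1},\qquad
 \nm{f}_{L^\infty}\les\nm{f}_{L^2}^{\gamma}\nm{f}_{W^{1,q}}^{1-\gamma},\qquad
 \gamma=\frac{q-2}{2q-2}.
\end{equation}

\noindent\emph{The stationary Stokes estimate} \cite[Theorem~IV.6.1]{G}. Let
$m\in\{0,1\}$ and $2\leq q<\infty$. If $w\in D(A)$ and $Aw=\PP f$ with
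$f\in W^{m,q}$, then $w\in W^{m+2,q}$ and
\begin{equation}\label{stokes}
 \nm{w}_{W^{m+2,q}}\les\nm{f}_{W^{m,q}}.
\end{equation}

\noindent\emph{Transport by a Lipschitz field.} Suppose that
$L(t)=\int_0^t\nm{\nabla u}_{L^\infty}\,ds$ is finite. Then $u$, extended by zero, has
a measure preserving flow $X_t$ that leaves $\Omega$ invariant. The map $X_t^{-1}$ has
Lipschitz constant at most $e^{L(t)}$, and $\rho(t)=\rho_0\circ X_t^{-1}$. Hence
\begin{equation}\label{transport}
 \nm{\rho(t)}_{H^1}\leq e^{L(t)}\nm{\rho_0}_{H^1}.
\end{equation}

Throughout, $v=u_t$. The time differentiations below are legitimate in the class
\eqref{class}. This is routine, and it is checked in the Appendix.

\begin{proof}[Proof of Theorem~\ref{T01}]
\emph{Step 1: Two monotone quantities.}
The transport equation conserves Lebesgue norms, so
\begin{equation}\label{rhoq}
 \nm{\rho(t)}_{L^q}=\nm{\rho_0}_{L^q}\les1,\qquad 2\leq q<\infty.
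\end{equation}
Test \eqref{proj} with $u$, and test
$(\partial_t+u\cdot\nabla)(\rho-x_2)=-u_2$ with $\rho-x_2$. Since
$\int_\Omega x_2u_2=0$, the buoyancy terms cancel in the sum, and
\begin{equation}\label{energy}
 E'=-\nm{\nabla u}_{L^2}^2,\qquad\text{where}\quad
 E=\tfrac12\nm{u}_{L^2}^2+\tfrac12\nm{\rho-x_2}_{L^2}^2\geq0.
\end{equation}
Differentiating \eqref{proj} in time gives
\begin{equation}\label{veq}
 v_t+Av+B(u,v)+B(v,u)=\PP(\rho_te_2),\qquad \rho_t=-\nabla\cdot(\rho u).
\end{equation}
We test with $v$ and use \eqref{GN} and \eqref{rhoq}:
\begin{align*}
 \frac12\frac{d}{dt}\nm{v}_{L^2}^2+\nm{\nabla v}_{L^2}^2
 &=\int_\Omega\rho u\cdot\nabla v_2-\int_\Omega(v\cdot\nabla u)\cdot v\\
 &\leq\nm{\rho}_{L^4}\nm{u}_{L^4}\nm{\nabla v}_{L^2}
   +\nm{\nabla u}_{L^2}\nm{v}_{L^4}^2\\
 &\les\nm{\nabla u}_{L^2}\bigl(1+\nm{v}_{L^2}\bigr)\nm{\nabla v}_{L^2}.
\end{align*}
By Young's inequality, there is a constant $0<K\les1$ such that
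\begin{equation}\label{key}
 \frac{d}{dt}\nm{v}_{L^2}^2+\nm{\nabla v}_{L^2}^2
 \leq K\nm{\nabla u}_{L^2}^2\bigl(1+\nm{v}_{L^2}^2\bigr).
\end{equation}
The coefficient on the right equals $-KE'$. Therefore
\begin{equation}\label{Feq}
 F'\leq-\nm{\nabla v}_{L^2}^2,\qquad\text{where}\quad
 F=e^{KE}\bigl(1+\nm{v}_{L^2}^2\bigr).
\end{equation}
Evaluating \eqref{proj} at $t=0$ shows that $\nm{v(0)}_{L^2}\les1$, so
$E(0)+F(0)\les1$. Integrating \eqref{energy} and \eqref{Feq}, we get
\begin{equation}\label{main}
 \sup_{t\geq0}\nm{v}_{L^2}^2
 +\int_0^\infty\bigl(\nm{\nabla u}_{L^2}^2+\nm{\nabla v}_{L^2}^2\bigr)\,dt\les1.
\end{equation}

\emph{Step 2: The velocity.}
Since $E$ and $F$ are monotone and bounded, $\nm{v}_{L^2}^2=e^{-KE}F-1$ has a limit as
$t\to\infty$. The derivative of $\nm{\nabla u}_{L^2}^2$ is
$2\int_\Omega\nabla u:\nabla v$, which is integrable on $(0,\infty)$ by \eqref{main}.
Hence $\nm{\nabla u}_{L^2}\les1$, and $\nm{\nabla u}_{L^2}^2$ also has a limit. Both
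functions are integrable by \eqref{main} and the Poincar\'e inequality, so both limits
are zero.

Now read \eqref{proj} as the stationary problem
\begin{equation}\label{stat}
 Au=\PP(\rho e_2-v-u\cdot\nabla u).
\end{equation}
By \eqref{GN},
\[
 \nm{u\cdot\nabla u}_{L^2}\leq\nm{u}_{L^4}\nm{\nabla u}_{L^4}
 \les\nm{\nabla u}_{L^2}^{3/2}\nm{u}_{H^2}^{1/2}.
\]
Thus \eqref{stokes} gives $\nm{u}_{H^2}\les1+\nm{u}_{H^2}^{1/2}$, and so
$\nm{u}_{H^2}\les1$, for almost every $t$. As $u$ is continuous in $V$, the bound
holds for every $t$ by weak compactness. This is \eqref{R1}. Returning to
\eqref{stat}, we obtain
\[
 \nm{Au-\PP(\rho e_2)}_{L^2}\les\nm{v}_{L^2}+\nm{\nabla u}_{L^2}^{3/2}\to0,
\]
which completes the proof of \eqref{R2}.

\emph{Step 3: The density.}
Let $2<q<\infty$. Since $\nm{u\cdot\nabla u}_{L^q}\les\nm{u}_{H^2}^2\les1$, the
estimate \eqref{stokes}, applied to \eqref{stat}, yields
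\begin{equation}\label{W2q}
 \nm{u}_{W^{2,q}}\les1+\nm{v}_{L^q}\les1+\nm{\nabla v}_{L^2}.
\end{equation}
Set $g=\nm{\nabla u}_{L^2}+\nm{\nabla v}_{L^2}$. By \eqref{GN} and \eqref{W2q},
\[
 \nm{\nabla u}_{L^\infty}\les g^\gamma(1+g)^{1-\gamma}\leq g^\gamma+g.
\]
By \eqref{main}, $\nm{g}_{L^2(0,\infty)}\les1$, so H\"older's inequality gives
\begin{equation}\label{Lip}
 L(t)=\int_0^t\nm{\nabla u}_{L^\infty}\,ds
 \les t^{1-\gamma/2}+t^{1/2}\les1+t^\alpha,
 \qquad \alpha=1-\frac{\gamma}{2}=\frac{3q-2}{4q-4}.
\end{equation}
As $q$ ranges over $(2,\infty)$, the exponent $\alpha$ ranges over $(3/4,1)$, and
\eqref{R3} follows from \eqref{transport}. The last assertion holds because
$C_\alpha t^\alpha\leq\epsilon t+C_\epsilon$ for any fixed $\alpha<1$.
\end{proof}

For the remaining two theorems, we write \eqref{veq} as the linear equation
\begin{equation}\label{linear}
 v_t+Av=f,\qquad f=-\PP\bigl((u\cdot\nabla\rho)e_2+u\cdot\nabla v+v\cdot\nabla u\bigr),
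\end{equation}
and we note that $\nm{u}_{L^\infty}+\nm{\nabla u}_{L^4}\les1$ by \eqref{R1}.

\begin{proof}[Proof of Theorem~\ref{T02}]
We have $\nm{f}_{L^2}\les\nm{\nabla\rho}_{L^2}+\nm{\nabla v}_{L^2}$, and $v(0)\in V$
by \eqref{compat}. Expanding \eqref{linear} in the eigenfunctions of $A$, and using
\eqref{R3} and \eqref{main}, we obtain
\[
 \nm{\nabla v(t)}_{L^2}^2\leq\nm{\nabla v(0)}_{L^2}^2+\int_0^t\nm{f}_{L^2}^2\,ds
 \les\exp(Ct^\alpha).
\]
Since $\nm{u\cdot\nabla u}_{H^1}\les\nm{u}_{H^2}^2\les1$, the estimate \eqref{stokes}
with $m=1$ and $q=2$ gives
\[
 \nm{u}_{H^3}\les1+\nm{\rho}_{H^1}+\nm{v}_{H^1}\les\exp(Ct^\alpha).
\]

For the density we use an extension to the plane, as in \cite{AKZ}. Extend $u(t)$ and
$\rho_0$ to compactly supported functions on $\mathbb{R}^2$ by a fixed linear operator
bounded on all Sobolev spaces. Mollify the extensions in $x$ to get $b$ and $r_0$, and
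let $r$ solve $r_t+b\cdot\nabla r=0$ with $r(0)=r_0$. Differentiating this equation up
to two times gives
\begin{align*}
 \frac{d}{dt}\nm{\nabla r}_{L^4}&\les\nm{\nabla b}_{L^\infty}\nm{\nabla r}_{L^4},\\
 \frac{d}{dt}\nm{r}_{H^2}&\les\nm{\nabla b}_{L^\infty}\nm{r}_{H^2}
   +\nm{D^2b}_{L^4}\nm{\nabla r}_{L^4}.
\end{align*}
Here $\nm{\nabla b}_{L^\infty}\les\nm{\nabla u}_{L^\infty}$ and
$\nm{D^2b}_{L^4}\les\nm{u}_{W^{2,4}}$. By Gronwall's inequality, \eqref{main},
\eqref{W2q}, and \eqref{Lip},
\[
 \nm{r(t)}_{H^2}\les e^{CL(t)}\Bigl(1+\int_0^t\nm{u}_{W^{2,4}}\,ds\Bigr)
 \nm{\rho_0}_{H^2}\les\exp(Ct^\alpha).
\]
As the mollification is removed, $r_0$ and the inverse flow of $b$ converge uniformly.
Hence $r(t)\to\rho_0\circ X_t^{-1}=\rho(t)$ uniformly in $\Omega$, and the bound passes
to the limit.
\end{proof}

\section{Bounds up to the boundary}\label{sec04}

By the first inequality in \eqref{W2q}, a pointwise in time bound for $D^2u$ in $L^q$
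reduces to one for $v$ in $L^q$.

\begin{proof}[Proof of Theorem~\ref{T03}]
The case $q=2$ follows from \eqref{R1}, so let $q>2$. Each of the three terms of $f$ in
\eqref{linear} is a divergence. Consequently,
\[
 \nm{f}_{V'}\les\nm{u}_{L^\infty}\bigl(\nm{\rho}_{L^2}+\nm{v}_{L^2}\bigr)\les1.
\]
The operator $A$ is self-adjoint and positive definite, so there is $c>0$ such that
$\nm{A^se^{-tA}}_{H\to H}\les t^{-s}e^{-ct}$ for $s=0,1/2,1$. Combining this with the
Gagliardo-Nirenberg inequality
$\nm{w}_{L^q}\les\nm{w}_{L^2}^{2/q}\nm{A^{1/2}w}_{L^2}^{1-2/q}$ for $w\in V$, we get
\[
 \nm{e^{-tA}}_{H\to L^q}\les t^{1/q-1/2},\qquad
 \nm{e^{-tA}}_{V'\to L^q}\les t^{1/q-1}e^{-ct}.
\]
Duhamel's formula for \eqref{linear} now yields
\[
 \nm{v(t)}_{L^q}\les t^{1/q-1/2}+\int_0^ts^{1/q-1}e^{-cs}\,ds\les t^{1/q-1/2}+1,
\]
and \eqref{W2q} gives the result.
\end{proof}

\appendix
\section{Differentiation in time}\label{seca}

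The following qualitative statement justifies the computations in
Section~\ref{sec03}. It is a standard property of the two-dimensional Navier-Stokes
equations with a force that is differentiable in time; cf.\
\cite[Chapter~III, Theorem~3.5]{T}. We include a proof for completeness.

\begin{lemma}\label{L01}
Let $(u,\rho)$ be a solution in the class \eqref{class} with $u_0\in D(A)$, and let
$T>0$. Then $\rho\in H^1(\Omega\times(0,T))$, $u\in H^1(0,T;V)$, and
$v\in H^1(0,T;V')\cap C([0,T];H)$. The equation \eqref{proj} holds in $V'$ for every
$t$, and \eqref{veq} holds in $V'$ for almost every $t$. The function
$\nm{v}_{L^2}^2$ is absolutely continuous, with derivative $2\langle v_t,v\rangle$.
\end{lemma}

\begin{proof}
In this proof only, constants may depend on $T$ and on the solution. We have
\[
 \nm{u\cdot\nabla\rho}_{L^2}\les\nm{Au}_{L^2}\nm{\nabla\rho}_{L^2},\qquad
 \nm{u\cdot\nabla u}_{L^2}\les\nm{u}_{L^2}\nm{Au}_{L^2}.
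\]
Thus $\rho_t$ and $u_t$ belong to $L^2(\Omega\times(0,T+1))$, and
$u\in C([0,T+1];V)$. In particular, the chain rule gives \eqref{rhoq} and
\eqref{energy}.

The function $z=u-u_0$ satisfies
\[
 z_t+Az+B(u,z)=\PP(\rho e_2)-Au_0-B(u,u_0),
\]
and the right side is bounded in $H$. Testing with $z$ gives
$\frac{d}{dt}\nm{z}_{L^2}^2\les\nm{z}_{L^2}$, whence $\nm{z(h)}_{L^2}\les h$ for
$0<h\leq1$.

Let $\delta_h$ be the forward difference quotient in time, and set $w=\delta_hu$. Then
$\nm{w(0)}_{L^2}\les1$ and
\[
 w_t+Aw+B(u(\cdot+h),w)+B(w,u)=\PP(\delta_h\rho\,e_2).
\]
Testing with $w$ and using \eqref{GN}, we get
\[
 \frac{d}{dt}\nm{w}_{L^2}^2+\nm{\nabla w}_{L^2}^2
 \les\nm{\nabla u}_{L^2}^2\nm{w}_{L^2}^2+\nm{\delta_h\rho}_{L^2}^2 .
\]
Since $\int_0^T\nm{\delta_h\rho}_{L^2}^2\leq\int_0^{T+1}\nm{\rho_t}_{L^2}^2$,
Gronwall's inequality bounds $w$ in $L^2(0,T;V)$ uniformly in $h$. Therefore
$u\in H^1(0,T;V)$.

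The bilinear map $B\colon V\times V\to V'$ is bounded. Hence
$v=\PP(\rho e_2)-Au-B(u,u)$ belongs to $H^1(0,T;V')$, and the product rule gives
\eqref{veq}. Every function in $L^2(0,T;V)\cap H^1(0,T;V')$ is continuous in $H$ and
obeys the stated formula for the derivative of its squared norm
\cite[Chapter~III, Lemma~1.2]{T}. Finally, all terms in \eqref{proj} are continuous in
$V'$, so that equation holds for every $t$.
\end{proof}

\end{document}
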